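\documentclass{amsart}
\usepackage{amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\sg}{\mathfrak S}
\newcommand{\A}{\mathcal A}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\arc}{arc}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Min}{Min}

\title[The folding monoid]{The folding monoid of a finite Coxeter group:\\ simple modules and growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the monoid generated by a finite Coxeter group together with its sorting operators. For the symmetric group, this is the monoid of all maps computed by comparator networks. We construct all its complex simple modules. They are indexed by a convex set of chambers, taken up to translation, and an irreducible character of its stabilizer; in type $A$ this means an unlabeled poset and a character of its automorphism group. Their dimensions are given by a closed formula, in terms of a lattice of blocks which extends the modular decomposition of posets to all types. The monoid algebra is quasi-hereditary. We also prove that comparator networks on $n$ wires compute $(\Theta(n))^{\binom n2}$ distinct maps, whereas the biHecke monoid has only $(O(\log^2 n))^{\binom n2}$ elements.
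\end{abstract}

\maketitle

\section{Introduction}

In this paper we determine the simple modules of the \emph{folding monoid} $F(W)$ of any finite Coxeter group $W$, and its order of growth in type $A$.

Hivert and Thi\'ery \cite{HT} studied the algebra generated by the simple reflections $s_i$ and the sorting operators $\pi_i,\overline\pi_i$ acting on $\C W$. The simple modules of this \emph{Hecke group algebra} are indexed by descent sets. Hivert, Schilling and Thi\'ery \cite{HST} then considered the \emph{biHecke monoid} $M(W)=\langle\pi_i,\overline\pi_i\rangle$. Its simple modules are indexed by the lower intervals of weak order, and are governed by the blocks of the elements of $W$. They raised the question of its cardinality, and left open the study of the larger monoid $\langle \pi_i,s_i\rangle$ and of its representations \cite[Sections 1.3 and 8]{HST}.

This larger monoid is $F(W)$. For $W=\sg_n$ it consists of the maps computed by arbitrary comparator networks \cite[Section 5.3.4]{Kn}, while $M(\sg_n)$ only allows comparators on adjacent wires. The passage from $M(W)$ to $F(W)$ replaces weak order intervals by arbitrary convex sets, hence posets of dimension at most two by all posets. It also destroys aperiodicity, since the automorphism groups of these posets appear as subgroups.

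\subsection{The folding monoid}

Let $W$ act as a reflection group on a Euclidean space $V$, with a root system $\Phi$ of unit vectors. The \emph{fold} along $\alpha\in\Phi$ is the map
\[
\varphi_\alpha(x)=\begin{cases}x&\text{if }\langle\alpha,x\rangle\ge0,\\ s_\alpha x&\text{otherwise.}\end{cases}
\]
Maps are composed from right to left, and
\begin{equation}\label{eq.rel}
w\varphi_\alpha w^{-1}=\varphi_{w\alpha},\qquad \varphi_{-\alpha}=s_\alpha\varphi_\alpha,\qquad \varphi_\alpha s_\alpha=\varphi_\alpha=\varphi_\alpha^2 .
\end{equation}

\begin{definition}
The \emph{folding monoid} $F(W)$ is the monoid of maps $V\to V$ generated by $W$ and the folds.
\end{definition}

An element of $F(W)$ agrees with an element of $W$ on each closed chamber, so $F(W)$ is finite. Identify $w$ with the image of the fundamental chamber under $w^{-1}$. Then $\varphi_{-\alpha_i}$ and $\varphi_{\alpha_i}$ become $\pi_i$ and $\overline\pi_i$, and the right modules of \cite{HST} become left modules. In type $A$, the fold along the root in direction $e_j-e_i$ is the \emph{comparator} $[i{:}j]$, which puts the smaller of two entries on wire $i$ and the larger on wire $j$.

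\subsection{Main results}

For $P\subseteq\Phi$, let $K_P$ be the open cone on which all roots of $P$ are positive. Following Reiner \cite{Re}, call $P$ a \emph{parset} if $K_P\ne\emptyset$ and $P$ contains every root that is positive on $K_P$. Parsets correspond to convex sets of chambers (see also \cite{Ste}). Write $G_P$ for the stabilizer of $P$ in $W$, and $W_E=\langle s_\alpha\mid\alpha\in E\rangle$ for $E\subseteq\Phi$.

\begin{definition}
A \emph{block} of a parset $P$ is a subset $E\subseteq P$ such that $W_E$ stabilizes $P\setminus E$. The set of minimal nonempty blocks is denoted by $\Min(P)$. For $\A\subseteq\Min(P)$, set $W_\A=\langle W_E\mid E\in\A\rangle$.
\end{definition}

The \emph{translation module} $\Delta(P)$ is the left regular representation $\C W$, on which the folds act by
\begin{equation}\label{eq.delta}
\varphi_\alpha\cdot g=\begin{cases}g&\text{if }\alpha\in gP,\\ s_\alpha g&\text{if }-\alpha\in gP,\\0&\text{otherwise.}\end{cases}
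\end{equation}
This action commutes with right multiplication by $G_P$. For a subgroup $H\le W$, set $a(H)=\sum_{h\in H}\sgn(h)h$.

\begin{theorem}\label{thm.main}
Let $W$ be a finite Coxeter group.
\begin{enumerate}[(i)]
\item The radical of $\Delta(P)$ is $\sum_{E\in\Min(P)}\C Wa(W_E)$.
\item Let $S(P)=\Delta(P)/\rad\Delta(P)$. Let $P$ run over the parsets up to $W$-conjugacy, and $\psi$ over the irreducible representations of $G_P$. Then the modules $S(P,\psi)=S(P)\otimes_{\C G_P}\psi$ form a complete irredundant list of the simple $\C F(W)$-modules.
\item Writing $\psi$ also for its character,
\[
\dim S(P,\psi)=\frac1{|G_P|}\sum_{\A\subseteq\Min(P)}(-1)^{|\A|}\,[W:W_\A]\sum_{h\in G_P\cap W_\A}\sgn(h)\psi(h).
\]
\item The module $\Delta(P)$ has a filtration with one semisimple subquotient $S(P\setminus E)\,a(W_E)$ for each block $E$ of $P$.
\item The algebra $\C F(W)$ is quasi-hereditary. In particular, it has finite global dimension and Cartan determinant $1$.
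\end{enumerate}
\end{theorem}

The second result concerns cardinalities.

\begin{theorem}\label{thm.size}
As $n\to\infty$,
\[
\log|F(\sg_n)|=\binom n2\log n+O(n^2),\qquad \log|M(\sg_n)|\le n^2\log\log n+O(n^2).
\]
\end{theorem}

For the biHecke monoid this is only an upper bound. We obtain neither the exact formula sought in \cite{HST} nor the order of $\log|M(\sg_n)|$.

Translation modules, and the description of their submodules by antisymmetry along blocks, are modeled on \cite{HST}. There the radical is found by constructing a Bruhat-triangular family of operators. We use instead a highest weight argument, which reduces to a computation in rank two and to the theorem of \cite{HT}. The proof of (v) is of the same kind as Putcha's proof for regular monoids \cite{Pu}. G\'al and Robere \cite{GR} showed that a comparator circuit on $n$ wires has at most $\binom n2$ useful gates, which gives $\log|F(\sg_n)|=O(n^2\log n)$. Lemma~\ref{lem.grow} is the form of their theorem for root systems.

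\subsection{Outline}

Section~\ref{sec.back} collects the results we quote. In Section~\ref{sec.blocks} we study blocks and the ways in which minimal blocks overlap. Section~\ref{sec.comb} treats the idempotents and translation modules of $F(W)$, and proves parts (ii) and (v) of Theorem~\ref{thm.main}. The remaining parts are proved in Section~\ref{sec.rep}, and Theorem~\ref{thm.size} in Section~\ref{sec.size}. Section~\ref{sec.open} lists open problems.

\section{Background}\label{sec.back}

We review root subsystems, the Hecke group algebra, and heredity chains.

\subsection{Root subsystems and planes}

For $X\subseteq\Phi$, write $\pm X=X\cup-X$, and let $\Phi_X\subseteq\operatorname{span}X$ be the root system of $W_X$. If $X$ consists of positive roots whose pairwise inner products have the form $-\cos(\pi/m)$, with integers $m\ge2$, then $X$ is a simple system of $\Phi_X$ \cite[Theorem 4.4]{Dy}. The intersection of a parset with a root subsystem is a parset of that subsystem.

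A \emph{plane} is a subspace $\Pi$ spanned by two nonproportional roots. Suppose that it contains $d$ pairs of roots. We identify its unit circle with $\mathbb R/2d\mathbb Z$ so that the mirrors of these roots pass through the integers. If a parset $P$ meets $\Pi$, then the cone of $P\cap\Pi$ cuts out an open arc $\arc(P)$, with integer endpoints and of length at most $d$. A root of $\Pi$ lies in $\pm P$ if and only if its mirror misses $\arc(P)$.

\subsection{The Hecke group algebra}

The space $\C Wa(H)$ consists of the vectors $v$ with $vh=\sgn(h)v$ for all $h\in H$. Hence
\begin{equation}\label{eq.cap}
\C Wa(H)\cap\C Wa(H')=\C Wa(\langle H,H'\rangle).
\end{equation}
A basis is \emph{adapted} to a family of subspaces if each of them is spanned by a subset of the basis. For a positive system $\Phi^+$, the module $\Delta(\Phi^+)$ is the action of $F(W)$ on chambers, and the algebra acting on it is the Hecke group algebra.

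\begin{theorem}[{\cite[Section 3]{HT}; see also \cite[Section 6.4]{HST}}]\label{thm.HT}
Let $B$ be the simple system of $\Phi^+$. The spaces $U_J=\C Wa(W_J)$, for $J\subseteq B$, are submodules of $\Delta(\Phi^+)$ and admit a common adapted basis. Each quotient $U_J/\sum_{\beta\in B\setminus J}U_{J\cup\{\beta\}}$ is simple.
\end{theorem}

\subsection{Heredity chains}\label{ss.her}

Let $0=I_0\subset\dots\subset I_r=A$ be ideals of a finite-dimensional $\C$-algebra, and set $A_i=A/I_{i-1}$. Suppose that $I_i/I_{i-1}=A_ie_iA_i$ for an idempotent $e_i$, that this ideal is a projective left $A_i$-module, and that $e_iA_ie_i$ is semisimple. Then $A$ is \emph{quasi-hereditary} \cite{CPS,DR}. It has finite global dimension \cite{DR} and Cartan determinant $1$ \cite{BF}. Its simple modules are, without repetition, the tops of the modules $A_ie_i\otimes_{e_iA_ie_i}\psi$ with $\psi$ simple. The radical of $A_ie_i$ is its largest submodule annihilated by $e_i$.

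\section{Blocks of a parset}\label{sec.blocks}

Throughout this section $P$ is a parset. We first show that its blocks form a lattice, and then compare them with the symmetries of $P$. The goal is Proposition~\ref{prop.cluster}, according to which overlapping minimal blocks behave like the nodes of a Coxeter diagram.

\subsection{The lattice of blocks}

\begin{lemma}\label{lem.blocks}\mbox{}
\begin{enumerate}[(i)]
\item If $E$ is a block, then $P\setminus E$ is a parset and $P\cap\Phi_E=E$.
\item Let $H$ be generated by the groups $W_E$ of some blocks and by some reflections stabilizing $P$, and let $\Psi$ be its root system. Then $H$ stabilizes $P\setminus\Psi$. Hence $P\cap\Psi$ is a block, and its blocks are the blocks of $P$ contained in it.
\item The blocks form a lattice, with $E\wedge E'=E\cap E'$ and $W_{E\vee E'}=\langle W_E,W_{E'}\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
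The roots positive on $K_{P\setminus E}$ form a $W_E$-stable subset of $P$ containing $P\setminus E$. It contains no root of $\Phi_E$, since it would then contain the opposite root. This gives (i).

Each generator of $H$ maps $P\setminus\Psi$ into $P$ and preserves $\Psi$, which gives (ii).

An intersection of blocks is clearly a block. The join is obtained by applying (ii) to $H=\langle W_E,W_{E'}\rangle$, and it is the least upper bound by (i).
\end{proof}

\begin{example}\label{ex.A}
In type $A$, parsets are partial orders on the set of wires. Recall that a subset $X$ of a poset is \emph{autonomous} if each element outside $X$ compares in the same way with all elements of $X$ \cite{Ga}. The group $W_E$ is the Young subgroup of the connected components of the graph $E$. A block is therefore the set of relations inside a family of disjoint autonomous subsets. Minimal blocks correspond to the subsets that are minimal among autonomous subsets other than antichains.
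\end{example}

\begin{lemma}\label{lem.plane}
Let $E$ be a block and $\Pi$ a plane meeting both $E$ and $P\setminus E$. Then $\arc(P\setminus E)$ has length $2$, and $\arc(P)$ is one of its halves. Thus $P\cap\Pi$ is a positive system of $\Phi\cap\Pi$, and $E\cap\Pi$ consists of one of its simple roots.
\end{lemma}

\begin{proof}
Write $\arc(P\setminus E)=(0,m)$. The proper subarc $\arc(P)$ misses one of the points $1,m-1$ of $(0,m)$. This point is on the mirror of a root of $E$, whose reflection preserves $(0,m)$. It is therefore the midpoint, and $m=2$.
\end{proof}

\subsection{Symmetries and minimal blocks}

Let $Z=Z(P)$ be the root subsystem $\{\gamma\mid s_\gamma P=P\}$. It is disjoint from $\pm P$.

\begin{lemma}\label{lem.Z}
Every block $E$ is stable under $W_Z$. Each irreducible component of $Z$ is either contained in $\Phi_E$ or orthogonal to it.
\end{lemma}

\begin{proof}
Let $\gamma\in Z$ and $\alpha\in E$ be nonorthogonal, and let $\Pi$ be their span. Since $\gamma\notin\pm P$, Lemma~\ref{lem.plane} gives $P\cap\Pi\subseteq E$. In particular $s_\gamma\alpha\in E$, which proves the first statement.

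The parset $P\cap\Pi$ has at least two elements, so it has two whose mirrors are adjacent. Their reflections generate the dihedral group of $\Pi$, whence $\gamma\in\Phi_E$. So every root of $Z$ not orthogonal to $\Phi_E$ lies in $\Phi_E$.
\end{proof}

\begin{lemma}\label{lem.overlap}
Let $E\ne E'$ be minimal blocks. Any $\alpha\in E$ and $\beta\in E'$ form a simple system for the roots in their span. If $E$ and $E'$ are not orthogonal, there is $\lambda\in V$ with
\[
E=\{\gamma\in\Phi_E\mid\langle\gamma,\lambda\rangle<0\}\qquad\text{and}\qquad\Phi_E\cap\lambda^\perp=\Phi_E\cap Z.
\]
\end{lemma}

\begin{proof}
By minimality $E\cap E'=\emptyset$. Lemma~\ref{lem.plane}, applied to both blocks, gives the first statement. Set $\lambda=\sum_{\beta\in E'}\beta$, so that $\langle\alpha,\lambda\rangle\le0$ for all $\alpha\in E$.

Take $\gamma\in\Phi_E\setminus\pm E$ and $\beta\in E'$. Then $s_\gamma\beta\in P$. If $s_\gamma\beta\notin E'$, then Lemma~\ref{lem.plane} for $E'$ and the span of $\beta,s_\gamma\beta$ gives $\gamma\in\pm P$. This contradicts $P\cap\Phi_E=E$. Hence $s_\gamma E'=E'$ and $\gamma\perp\lambda$.

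Set $E_0=E\cap\lambda^\perp$. We have shown that $E\setminus E_0=\{\gamma\in\Phi_E\mid\langle\gamma,\lambda\rangle<0\}$, and this set is stable under $W_{E_0}$. So $E_0$ is a block. If $E$ and $E'$ are not orthogonal, then $E_0\ne E$, and so $E_0=\emptyset$. Finally, the reflections of $\Phi_E\cap\lambda^\perp$ stabilize both $E$ and $P\setminus E$, while the other roots of $\Phi_E$ lie in $\pm P$.
\end{proof}

A \emph{cluster} is a nonempty set $C\subseteq\Min(P)$ that is connected under the relation of nonorthogonality. Let $\Phi_C$ be the root system of $W_C$, and set $P_C=P\cap\Phi_C$ and $Z_C=Z\cap\Phi_C$. By Lemma~\ref{lem.Z}, $Z_C$ is the union of the components of $Z$ that lie in $\Phi_E$ for some $E\in C$.

\begin{proposition}\label{prop.cluster}
If $|C|\ge2$, then $\Phi_C$ has a simple system $J\sqcup\{\beta_E\mid E\in C\}$ such that
\[
Z_C=\Phi_J,\qquad P_C=\Phi_C^+\setminus\Phi_J,\qquad W_EW_J=W_{J\cup\{\beta_E\}}.
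\]
\end{proposition}

\begin{proof}
Choose a positive system $\Phi^+\supseteq P$, and let $J$ be the simple system of $Z_C$. For $E\in C$, the vector $-\lambda$ of Lemma~\ref{lem.overlap} is dominant for $\Phi_E$. So $\Phi_E\cap Z$ is a standard parabolic subsystem of $\Phi_E$. It is also a union of components of $Z$. The simple system of $\Phi_E$ is therefore $(J\cap\Phi_E)\sqcup B_E$, with $\emptyset\ne B_E\subseteq E$.

By Lemmas~\ref{lem.Z} and~\ref{lem.overlap}, any two roots of $B=J\sqcup\bigsqcup_EB_E$ have inner product of the form $-\cos(\pi/m)$. Hence $B$ is the simple system of $\Phi_C$.

Clearly $P_C\subseteq\Phi_C^+\setminus\Phi_J$. Conversely, any $x\in K_P$ has a $W_J$-conjugate that is nonnegative on $J$. This conjugate lies in $K_P$, so it is positive on $B\setminus J$, and thus on $\Phi_C^+\setminus\Phi_J$. The latter set is $W_J$-stable, so $x$ is positive on it too. This proves the formula for $P_C$.

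For $\beta\in B_E$, the set $\Phi^+_{J\cup\{\beta\}}\setminus\Phi_J$ is now a block of $P_C$, hence of $P$. It lies in $E$, because $J\setminus\Phi_E$ is orthogonal to $\Phi_E$. By minimality it equals $E$. So $B_E=\{\beta\}$, and the last formula follows.
\end{proof}

\section{Combinatorics of $F(W)$ and translation modules}\label{sec.comb}

In this section we attach a parset to each element of $F(W)$, and use it to filter the monoid algebra by translation modules.

For $f\in F(W)$, let $P(f)$ be the set of roots that are positive on $f(x)$ for all $x$ outside the reflecting hyperplanes. It is a parset. For $w\in W$ and $f'\in F(W)$, we have $P(wf)=wP(f)$ and $P(ff')\supseteq P(f)$.

\begin{lemma}\label{lem.grow}
If $\alpha\in P(f)$, then $\varphi_\alpha f=f$. If $-\alpha\in P(f)$, then $\varphi_\alpha f=s_\alpha f$. Otherwise $|P(\varphi_\alpha f)|>|P(f)|$.
\end{lemma}

\begin{proof}
Only the last case needs an argument. Set $P=P(f)$ and $P'=P(\varphi_\alpha f)$, and consider an orbit $O=\{\beta,s_\alpha\beta\}$ with $\beta\in P$. If $O\subseteq P$, then $O\subseteq P'$. In any case
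\[
\varphi_\alpha x=x+c\alpha=s_\alpha x+c'\alpha\qquad\text{with }c,c'\ge0,
\]
so the element of $O$ having nonnegative inner product with $\alpha$ lies in $P'$. Hence $|O\cap P'|\ge|O\cap P|$ for every orbit $O$ of $s_\alpha$. The inequality is strict for $O=\{\pm\alpha\}$.
\end{proof}

\begin{lemma}\label{lem.idem}
For each parset $P$ there is an idempotent $e_P$ with $P(e_P)=P$, which is a product of folds along roots of $P$. In particular, $e_Pf=f$ whenever $P\subseteq P(f)$.
\end{lemma}

\begin{proof}
Let $u$ be the product, in any order, of the folds along the roots of $P$. Fix $y\in K_P$. Each of these folds either fixes $x$ or strictly increases $\langle x,y\rangle$, and it preserves the orbit $Wx$. Hence $e_P=u^{|W|}$ maps $V$ into the closure of $K_P$. It fixes this closure pointwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}(ii) and (v)]
List representatives $P_1,\dots,P_r$ of the conjugacy classes of parsets by weakly decreasing cardinality. Let $I_i$ be the span of the $f$ such that $P(f)$ is conjugate to one of $P_1,\dots,P_i$. It is a two-sided ideal, by Lemma~\ref{lem.grow} and the inclusion $P(ff')\supseteq P(f)$.

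Set $P=P_i$, $e=e_P$ and $A_i=\C F(W)/I_{i-1}$. If $P(f)=P$, the elements $gf$ with $g\in W$ are distinct. By Lemma~\ref{lem.grow}, they span a left ideal of $A_i$ on which the folds act by~\eqref{eq.delta}. So $\Delta(P)$ is indeed a module, it is isomorphic to $A_ie$, and $I_i/I_{i-1}$ is a direct sum of copies of it. Since $gf=gef$, we have $I_i/I_{i-1}=A_ieA_i$.

In $A_i$, the product $ege$ is either zero or of the form $g'e$ with $P\subseteq g'P$, that is, with $g'\in G_P$. It equals $ge$ if $g\in G_P$. Therefore $eA_ie\cong\C G_P$, and Section~\ref{ss.her} applies.
\end{proof}

In particular, $\rad\Delta(P)$ is the largest submodule annihilated by $e_P$. Also, $e_P$ annihilates $\Delta(Q)$ whenever $|Q|<|P|$.

\begin{lemma}\label{lem.sub}
For a block $E$ of $P$, the space $R_E=\C Wa(W_E)$ is a submodule of both $\Delta(P)$ and $\Delta(P\setminus E)$, with the same action. If $E\ne\emptyset$, then $R_E\subseteq\rad\Delta(P)$.
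\end{lemma}

\begin{proof}
Set $v=ga(W_E)$ and $\beta=g^{-1}\alpha$. In both modules, $\varphi_\alpha v=v$ if $\beta\in P\setminus E$, and $\varphi_\alpha v=s_\alpha v$ if $-\beta\in P\setminus E$. If $\beta\in\Phi_E$, then $s_\alpha v=-v$, so $\varphi_\alpha v=0$ by~\eqref{eq.rel}. In the remaining case the orbit $W_E\beta$ avoids $\pm P$, and again $\varphi_\alpha v=0$. The last statement holds because $e_P$ annihilates $\Delta(P\setminus E)$.
\end{proof}

\section{Representation theory of $F(W)$}\label{sec.rep}

It remains to show that the submodules $R_E$ exhaust the radical. We introduce an analogue of highest weight vectors, show that their weights come from blocks, and conclude cluster by cluster.

\subsection{Primitive vectors}

\begin{definition}
A nonzero vector $v$ in an $F(W)$-module is \emph{primitive of weight $Q$}, where $Q$ is a parset, if $\varphi_\alpha v=v$ for $\alpha\in Q$ and $\varphi_\alpha v=0$ for $\alpha\notin\pm Q$.
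\end{definition}

A vector may have several weights. If $v$ has weight $Q$, then $e_Qv=v$, and $gv$ has weight $gQ$ for $g\in W$.

\begin{lemma}\label{lem.prim}
Every nonzero module contains a primitive vector. In a simple quotient of $\Delta(P)$, all weights of primitive vectors are conjugate to $P$.
\end{lemma}

\begin{proof}
Given a module $U\neq0$, choose $Q$ of maximal cardinality with $e_QU\ne0$; this is possible since $e_\emptyset=1$. For $\alpha\in Q$ we have $\varphi_\alpha e_Q=e_Q$. For $\alpha\notin\pm Q$, the element $f=\varphi_\alpha e_Q$ satisfies $f=e_{P(f)}f$ and $|P(f)|>|Q|$, so $fU=0$. Thus every nonzero vector of $e_QU$ is primitive.

If $v$ is primitive of weight $Q$, then $g\mapsto gv$ is a nonzero morphism $\Delta(Q)\to U$ by~\eqref{eq.rel}. The second statement now follows from Theorem~\ref{thm.main}(ii).
\end{proof}

Let $W'$ be a reflection subgroup with root system $\Phi'$, and assume that $W'$ stabilizes $P^\circ=P\setminus\Phi'$. Then $P'=P\cap\Phi'$ is a block of $P$. It is also a parset of $\Phi'$, with translation module $\Delta(P')=\C W'$ over $F(W')$. In terms of $\C W=\C W\otimes_{\C W'}\C W'$, the action on $\Delta(P)$ reads
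\begin{equation}\label{eq.ind}
\varphi_{g\beta}(g\otimes x)=\begin{cases}g\otimes x&\text{if }\beta\in P^\circ,\\ gs_\beta\otimes x&\text{if }-\beta\in P^\circ,\\ g\otimes\varphi_\beta x&\text{if }\beta\in\Phi',\\0&\text{otherwise.}\end{cases}
\end{equation}
Each subquotient $L$ of $\Delta(P')$ thus yields a subquotient $\Ind L=\C W\otimes_{\C W'}L$ of $\Delta(P)$. For $v\in\Ind L$, let $v_g$ be the component of $v$ in $g\otimes L$. It depends only on the coset $gW'$.

\begin{proposition}\label{prop.key}
Assume that all weights of primitive vectors of $L$ are $W'$-conjugate to $P'$. Let $v\in\Ind L$ be primitive of weight $Q$. After translating $v$ and $Q$ by an element of $W$, we have $Q=P\setminus E$ for a block $E$ disjoint from $\Phi'$, and there is a nonzero $x\in L$ such that
\[
v_w=\sgn(w)\,w\otimes x\qquad\text{for all }w\in W_E.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: the support of $v$.} Suppose that $v_g=g\otimes x_g\ne0$. For $\alpha\in Q$, the vector $v$ lies in the image of $\varphi_\alpha$, so~\eqref{eq.ind} gives $\alpha\in gP^\circ\cup g\Phi'$. For $\alpha\in g\Phi'$ we have $(\varphi_\alpha v)_g=\varphi_\alpha v_g$, so $x_g$ is primitive of weight $g^{-1}Q\cap\Phi'$.

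Call $g$ \emph{good} if $v_g\ne0$ and $Q\cap g\Phi'=gP'$. By the assumption on $L$, every coset carrying a nonzero component contains a good element. For good $g$ we have $Q\subseteq gP$ and $gP\setminus Q\subseteq gP^\circ$.

Next, let $g$ be arbitrary. Taking the component at $g$ in the equation $\varphi_\alpha v=0$ gives
\begin{equation}\label{eq.anti}
v_{s_\alpha g}=-s_\alpha v_g\qquad\text{for }\alpha\in gP^\circ\setminus\pm Q.
\end{equation}
In particular, if $g$ is good and $\alpha\in gP\setminus Q$, then $s_\alpha gW'$ contains a good element.

\emph{Step 2: if $g$ is good and $\alpha\in gP\setminus Q$, then $s_\alpha Q=Q$.} Take $\beta\in Q$ and work in the plane $\Pi$ spanned by $\alpha$ and $\beta$. Write $\arc(Q)=(0,m)$. The mirror of $\alpha$ meets this arc, so $2\le m\le d$. It suffices to prove that $m=2$, for then $s_\alpha$ preserves the arc and $s_\alpha\beta\in Q$.

Call an arc \emph{admissible} if it equals $\arc(hP^\circ)$ for a good $h$ such that $hP^\circ$ meets $\Pi$. Such an arc $\tau$ has two properties.
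\begin{enumerate}[(a)]
\item \emph{It is contained in $(0,m)$, or equal to $(-1,1)$ or to $(m-1,m+1)$.} If $hP'$ misses $\Pi$, then $\tau=\arc(hP)\subseteq(0,m)$. Otherwise, by Lemma~\ref{lem.plane}, $\tau$ has length $2$ and one of its halves is $\arc(hP)\subseteq(0,m)$. Its midpoint is on the mirror of a root of $hP'\subseteq Q$, so it is not in $(0,m)$.
\item \emph{If an integer $j\in(0,m)$ is not in $\tau$, then the reflection of $\tau$ in $j$ is admissible.} Indeed, the mirror through $j$ misses $\arc(hP)$ and meets $\arc(Q)$. It thus belongs to a root of $hP\setminus Q$, and Step 1 applies.
\end{enumerate}
The admissible arc $\arc(gP^\circ)$ misses the mirror of $\alpha$. Up to the symmetry $t\mapsto m-t$, it therefore lies in $(-1,m-1)$. Its reflection in $m-1$ is admissible and lies in $(m-1,2m-1)$. As $m\le d$, property (a) forces it to be $(m-1,m)$ or $(m-1,m+1)$.

Reflect this new arc in $1$. The result is admissible, lies in $(1-m,1)$, and has right endpoint $3-m$. By (a) it is $(0,1)$ or $(-1,1)$. Hence $m=2$.

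\emph{Step 3: conclusion.} Translate $v$ so that $1$ is good, and write $v_1=1\otimes x$. By Step 2, $E=P\setminus Q\subseteq P^\circ$ is a block. For $w\in W_E$ and $\beta\in E$, the root $w\beta$ lies in $wP^\circ\setminus\pm Q$. So~\eqref{eq.anti} gives $v_{ws_\beta}=-ws_\beta w^{-1}v_w$, and the formula for $v_w$ follows by induction.
\end{proof}

\subsection{Simple modules}

For a cluster $C$, consider the following submodules of the $F(W_C)$-module $\Delta(P_C)$:
\[
U_C=\C W_C\,a(W_{Z_C}),\qquad U_{C,E}=\C W_C\,a(W_EW_{Z_C})\quad(E\in C).
\]
Here $W_EW_{Z_C}$ is a group, since $W_Z$ normalizes $W_E$ by Lemma~\ref{lem.Z}. Set $L_C=U_C/\sum_{E\in C}U_{C,E}$.

\begin{lemma}\label{lem.LC}
The space $U_C$ has a basis adapted to the subspaces $U_{C,E}$. All weights of primitive vectors of $L_C$ are $W_C$-conjugate to $P_C$.
\end{lemma}

\begin{proof}
Suppose first that $|C|\ge2$, and use Proposition~\ref{prop.cluster}. The set $\Phi_J^+$ is a block of $\Phi_C^+$ with complement $P_C$. By Lemma~\ref{lem.sub}, $U_C$ is the module $U_J$ of Theorem~\ref{thm.HT} for the group $W_C$, and $U_{C,E}=U_{J\cup\{\beta_E\}}$. So there is an adapted basis, and $L_C$ is a simple quotient of $\Delta(P_C)$. Lemma~\ref{lem.prim} applies.

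Suppose now that $C=\{E\}$. Then $P_C=E$, and $U_{C,E}$ is the line spanned by $a(W_E)$. Lift a primitive vector of weight $Q$ in $L_C$ to $v\in U_C$. Replacing $v$ by $e_Qv$, we may assume that $\varphi_\alpha v=v$ for $\alpha\in Q$. For $\alpha\in\Phi_E\setminus\pm Q$, the vector $\varphi_\alpha v$ is a multiple of $a(W_E)$, so that $\varphi_\alpha v=\varphi_\alpha^2v=0$. Thus $v$ is primitive in $\Delta(E)$.

Apply Proposition~\ref{prop.key} to the group $W_E$, with $W'$ trivial. The only blocks of $E$ are $\emptyset$ and $E$. The second would make $v$ a multiple of $a(W_E)$, which is excluded. Hence $Q$ is conjugate to $E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}(i)]
Set $R=\sum_{E\in\Min(P)}R_E$. By Lemma~\ref{lem.sub}, it suffices to show that $e_P$ annihilates no nonzero submodule of $\Delta(P)/R$.

Decompose $1\in\C W_Z$ into orthogonal idempotents $\varepsilon=\prod_Y\varepsilon_Y$. Here $Y$ runs over the irreducible components of $Z$, and $\varepsilon_Y$ is a primitive idempotent of $\C W_Y$. Right multiplication by $W_Z$ preserves each $R_E$, so $\Delta(P)=\bigoplus\Delta(P)\varepsilon$ and $R_E=\bigoplus R_E\varepsilon$. Fix $\varepsilon$.

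Call a component $Y$ \emph{alternating} if $\C W_Y\varepsilon_Y$ is the sign representation. Call $E\in\Min(P)$ \emph{active} if all components of $Z$ inside $\Phi_E$ are alternating. If $E$ is not active, then $R_E\varepsilon=0$.

Split the active blocks into mutually orthogonal clusters $C$, and let $Y_1,\dots,Y_t$ be the components of $Z$ that lie in no $\Phi_C$. By Lemma~\ref{lem.Z}, the systems $\Phi_C$ and $Y_i$ are mutually orthogonal. Let $\Phi'$ be their union. Its group $W'$ stabilizes $P\setminus\Phi'$ by Lemma~\ref{lem.blocks}, and
\begin{equation}\label{eq.tensor}
\Delta(P)\varepsilon=\Ind\Bigl(\bigotimes_CU_C\otimes\bigotimes_i\C W_{Y_i}\varepsilon_{Y_i}\Bigr).
\end{equation}
For $E\in C$, the submodule $R_E\varepsilon$ is obtained by replacing the factor $U_C$ by $U_{C,E}$. Hence
\[
\Delta(P)\varepsilon/R\varepsilon=\Ind L,\qquad L=\bigotimes_CL_C\otimes\bigotimes_i\C W_{Y_i}\varepsilon_{Y_i}.
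\]
Over $F(W_C)$, the module $L$ is a sum of copies of $L_C$. The folds along the roots of $Y_i$ act on $L$ by zero. By Lemma~\ref{lem.LC}, $L$ therefore satisfies the assumption of Proposition~\ref{prop.key}.

Take a nonzero submodule of $\Ind L$. By Lemma~\ref{lem.prim} it contains a primitive vector $v$, which we may choose as in Proposition~\ref{prop.key}, with associated block $E$ and vector $x$.

Suppose that $E\ne\emptyset$. A minimal block inside $E$ is disjoint from $\Phi'$, so it is not active. Its root system thus contains a component $Y$ of $Z$ that is not alternating, and $Y$ must be one of the $Y_i$. Since $W_Y\subseteq W_E\cap W'$, we get $wx=\sgn(w)x$ for $w\in W_Y$. But as a representation of $W_Y$, $L$ is a sum of copies of the irreducible representation $\C W_Y\varepsilon_Y$, which is not the sign representation. This is a contradiction.

Hence $E=\emptyset$, and $e_Pv=v\ne0$.
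\end{proof}

\subsection{Dimensions and composition factors}

\begin{proof}[Proof of Theorem~\ref{thm.main}(iii)]
By~\eqref{eq.tensor} and Lemma~\ref{lem.LC}, $\C W$ has a basis adapted to all $R_E$ with $E\in\Min(P)$. By~\eqref{eq.cap}, their intersections are the spaces $R_\A=\C Wa(W_\A)$. The complex of signed inclusions
\begin{equation}\label{eq.res}
\cdots\to\bigoplus_{|\A|=2}R_\A\to\bigoplus_{|\A|=1}R_\A\to\Delta(P)\to S(P)\to0
\end{equation}
is then exact, because each basis vector lying in $R$ contributes the augmented chain complex of a simplex. The group $G_P$ acts on this complex, permuting the sets $\A$ with the usual orientation signs.

Suppose that $h\in G_P$ stabilizes $\A$. Its trace on $R_\A$ is the trace of right multiplication by $a(W_\A)h/|W_\A|$ on $\C W$. This equals $[W:W_\A]\sgn(h)$ if $h\in W_\A$, and $0$ otherwise.

Conversely, every $h\in G_P\cap W_\A$ fixes each block of $\A$, so that no orientation sign appears. To see this, split $\A$ into mutually orthogonal clusters, and write $h=\prod h_C$, where $h_C\in W_C$ stabilizes $P_C$. If $|C|=1$, then $P_C$ is the unique block of $C$. If $|C|\ge2$, then $h_C$ stabilizes $\Phi_C^+\setminus\Phi_J$. It thus lies in $W_J\subseteq W_Z$, and Lemma~\ref{lem.Z} applies.

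The trace of $h$ on $S(P)$ is therefore $\sgn(h)\sum(-1)^{|\A|}[W:W_\A]$, summed over the $\A$ with $h\in W_\A$. Pairing this character with $\psi$ gives the formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}(iv)]
Let $E$ be a block and $Q=P\setminus E$. Since $E\subseteq Z(Q)$, the group $W_E$ stabilizes every block of $Q$ by Lemma~\ref{lem.Z}. Hence $D\mapsto E\cup D$ is a bijection from the blocks of $Q$ to the blocks of $P$ containing $E$. By Lemma~\ref{lem.sub} and part (i),
\[
R_E\Big/\sum_{E'\supsetneq E}R_{E'}\cong S(Q)\,a(W_E).
\]
Multiply the complex~\eqref{eq.res} for $Q$ on the right by $a(W_E)$. By Lemma~\ref{lem.blocks}(iii) and Rota's crosscut theorem \cite{Ro}, the dimension of this quotient is
\[
\sum_{E'\supseteq E}\mu(E,E')\,[W:W_{E'}],
\]
where $\mu$ is the M\"obius function of the lattice of blocks of $P$. By M\"obius inversion, these dimensions add up to $|W|$.

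Now list the blocks by weakly decreasing cardinality, and filter $\Delta(P)$ by the partial sums of the $R_E$. The subquotient at $E$ is a quotient of $S(P\setminus E)a(W_E)$. By the dimension count, it is the whole of this module.
\end{proof}

\subsection{Example: the symmetric groups}

Let $P$ be a poset on $n$ elements. The module $\Delta(P)$ has as basis the $n!$ listings $p_1\cdots p_n$ of the elements of $P$. A comparator sorts its two entries if they are comparable, and annihilates the listing otherwise. By the enumeration of posets \cite{KR}, the monoid $F(\sg_n)$ has $2^{n^2/4+o(n^2)}$ simple modules.

\begin{example}
For $n=3$ there are nine simple modules:
\[
\begin{array}{l|c|l}
P&G_P&\text{dimensions}\\\hline
\text{antichain}&\sg_3&1,\,1,\,2\\
\text{one relation}&1&3\\
\text{one element below two incomparable ones}&\sg_2&3,\,2\\
\text{one element above two incomparable ones}&\sg_2&3,\,2\\
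\text{chain}&1&1
\end{array}
\]
If $P$ is connected, has no nontrivial automorphism, and has no autonomous subset $X$ with $1<|X|<n$, then for $n\ge2$ its simple module has dimension $n!-1$.
\end{example}

The comparators $[i{:}i+1]$ generate the $0$-Hecke monoid, whose modules have a quasisymmetric characteristic \cite{KT}. We normalize it by assigning the fundamental function $F_D$ to the one-dimensional module on which $[i{:}i+1]$ vanishes exactly for $i\in D$.

\begin{proposition}
The characteristic of $\Delta(P)$ is the chromatic symmetric function \cite{Sta} of the incomparability graph of $P$.
\end{proposition}

\begin{proof}
Order the listings by their number of inversions relative to a linear extension of $P$. The action of $[i{:}i+1]$ is then triangular, with diagonal entry $1$ if $p_i<_Pp_{i+1}$ and $0$ otherwise. So the characteristic counts listings together with a weakly increasing sequence of colors, in which two consecutive colors may agree only if $p_i<_Pp_{i+1}$. These are the colorings of $P$ whose color classes are chains.
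\end{proof}

\section{Cardinalities in type $A$}\label{sec.size}

We now prove Theorem~\ref{thm.size}, which is the combination of Propositions~\ref{prop.up}, \ref{prop.low} and~\ref{prop.M}. Let $n\ge2$ and $N=\binom n2$, and number the wires $0,\dots,n-1$. A comparator $[i{:}j]$ is \emph{standard} if $i<j$.

\subsection{Encoding a network}

Read a word in the generators of $F(\sg_n)$ in order of application. Erase each fold that falls in the first case of Lemma~\ref{lem.grow}, and replace by a reflection each fold that falls in the second. Then use~\eqref{eq.rel} to make the remaining folds standard and to collect the permutations on the left, as in \cite[Section 5.3.4]{Kn}. This gives
\begin{equation}\label{eq.std}
f=w\,c_L\cdots c_1,\qquad w\in\sg_n,\quad c_k\text{ standard},\quad L\le N.
\end{equation}
The next lemma is in the spirit of the short encodings of \cite{STT}.

\begin{lemma}\label{lem.code}
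Up to commuting comparators on disjoint wires, a word of $L$ standard comparators can be read off step by step from a binary word of length $n+2L$, provided that at each step, one wire of the next comparator being known, the other is supplied.
\end{lemma}

\begin{proof}
Call a remaining comparator \emph{ready} if it is the earliest remaining one on both its wires. Start with all wires on a stack, in a fixed order, and repeatedly pop a wire. If it belongs to a ready comparator, write $1$, perform this comparator, and push its two wires, the smaller first. Otherwise write $0$.

A ready comparator always has a wire on the stack, so all comparators get performed. There are $n+2L$ pops in total, and the decoder can maintain the same stack.
\end{proof}

\begin{proposition}\label{prop.up}
We have $|F(\sg_n)|\le n!\,2^{n+1}(4n)^N$.
\end{proposition}

\begin{proof}
By~\eqref{eq.std} and Lemma~\ref{lem.code}, there are at most $n!\sum_{L\le N}2^{n+2L}n^L$ elements.
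\end{proof}

\subsection{A lower bound for the folding monoid}

A wire that is compared with a list of other wires picks the first available entry in the list. This is the mechanism by which comparator circuits compute greedy matchings (see \cite{CFL}). We distribute almost all pairs of wires among long lists, in such a way that every list can be recovered from the output.

\begin{proposition}\label{prop.low}
We have $|F(\sg_n)|\ge\prod_{i<j}\frac{j-i}{16e}=\exp\bigl(N\log n-O(n^2)\bigr)$.
\end{proposition}

\begin{proof}
For $s$ a power of $2$, set $I(s,a)=\{as,\dots,(a+1)s-1\}$. A \emph{tile of size $s$} is a pair $(G,H)=(I(s,a),I(s,b))$ with $b-a\ge2$ and $\lfloor b/2\rfloor-\lfloor a/2\rfloor=1$. Thus $b-a\in\{2,3\}$. A pair $(i,j)$ with $j-i\ge2$ lies in $G\times H$ for exactly one tile. Its size is the largest $s$ with $\lfloor j/s\rfloor-\lfloor i/s\rfloor\ge2$, and $j-i<4s$. We only use tiles of size at least $2$, and we discard from $H$ all numbers $\ge n$.

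\emph{Construction.} For each tile and each $j\in H$, choose a \emph{list}. This is an ordering of $G$ that starts with the \emph{partner} $j-(b-a)s$ of $j$, and in which parities alternate. The network of the tile first compares every $j\in H$ with its partner. Then, for each $j$ in turn, it applies $[i{:}j]$ for the remaining entries $i$ of its list, in order. Concatenate these networks in a fixed order, by weakly decreasing size.

\emph{The resulting map determines all lists.} Fix a tile and $j\in H$. Take $i,i'\in G$ of opposite parities, both different from the partner of $j$. Set $t=(b-1)s$. Consider the input with $0$ on the wires below $t$ and $1$ on the others, except that wires $i,i'$ carry $1$ and wire $j$ carries $0$.

An inversion of this input either lies in $G\times H$, or has both wires within two consecutive intervals of size $s$. So the earlier tiles do nothing. In the network of $(G,H)$ exactly one comparator acts. It moves to wire $j$ the $1$ carried by whichever of $i,i'$ comes first in the list of $j$. Afterwards all wires $\ge t$ carry $1$, and a single $1$ remains below $t$, on the other of $i,i'$.

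Let $(G',H')$ be a later tile. Each of $G',H'$ lies on one side of $t$. So this tile does nothing, unless the stray $1$ is in $G'$ and $H'$ is below $t$. In that case the partner comparators move the stray $1$ by an even distance, and the other comparators do nothing.

The parity of the final position of the stray $1$ therefore tells which of $i,i'$ comes first. Consecutive entries of a list have opposite parities, so these data determine the list.

\emph{Counting.} Each list can be chosen in $(s/2)!\,(s/2-1)!\ge(s/4e)^s$ ways, and it accounts for $s$ pairs $(i,j)$, each with $s/4e\ge(j-i)/16e$. The pairs in no list have $j-i<4$, so their factors in the stated product are less than $1$. Finally $\prod_{i<j}(j-i)=\prod_{k<n}k!=\exp(N\log n-O(n^2))$.
\end{proof}

\subsection{An upper bound for the biHecke monoid}

For networks of adjacent comparators, the second wire in Lemma~\ref{lem.code} can be described much more cheaply.

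\begin{proposition}\label{prop.M}
With $k=\lceil\log_2n\rceil$, we have $|M(\sg_n)|\le n!\,2^n(4ek^2)^N$.
\end{proposition}

\begin{proof}
Let $x$ be the increasing permutation and $y$ the decreasing one. An element $f\in M(\sg_n)$ preserves left weak order \cite[Proposition 4.3]{HST}, that is, inclusion of the sets of inverted pairs of wires. So $P(f)$ consists of the pairs on which $f(x)$ and $f(y)$ agree, and they disagree on $\ell(f(y))-\ell(f(x))$ pairs. An adjacent comparator in the third case of Lemma~\ref{lem.grow} lowers this number by exactly one.

Write $f$ as in~\eqref{eq.std}, starting from a word in adjacent comparators. Standard comparators fix $x$, so $c_L\cdots c_1(y)$ has $N-L$ inversions, and each $c_r$ swaps its two entries on input $y$. Reorder the word as in Lemma~\ref{lem.code}. Each comparator receives the same entries as before, so it still swaps them, and it must remove exactly one inversion. Hence, when $[i{:}j]$ acts, no wire between $i$ and $j$ carries an \emph{intermediate} value, meaning a value between the two swapped ones.

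The \emph{level} of a pair of wires is the least $r$ such that some interval $I(2^r,a)$ contains both; thus $1\le r\le k$. The \emph{height} of a comparator is one plus the number of wires of this interval that carry intermediate values when it acts on input $y$.

The decoder knows the current values, so one wire, the level and the height $h$ determine the other wire. Indeed, the half of the interval containing the first wire tells whether the other value is smaller or larger. That value is then the $h$-th nearest one on that side among the wires of the interval.

The comparator $[i{:}j]$ removes the inversion $(i,j)$. For each $p<i$ with an intermediate value, it replaces the inversion $(p,j)$ by $(p,i)$. For each such $q>j$, it replaces $(i,q)$ by $(j,q)$. No replacement raises a level. If the comparator has level $r$ and height $h$, then $h-1$ of the replacements go from level $r$ to a lower level. So the number of inversions of level at least $r$ never increases, and it drops by at least $h$ at such a comparator. The heights at each level therefore sum to at most $N$, and all heights sum to at most $kN$.

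There are thus at most $\sum_{L\le N}\binom{kN}L\le(ek)^N$ sequences of heights. For each of them, there are at most $k^N$ sequences of levels, $2^{n+2N}$ binary words, and $n!$ choices of $w$.
\end{proof}

\section{Open problems}\label{sec.open}

\begin{problem}
Is $\log|M(\sg_n)|=O(n^2)$? Does $|F(\sg_n)|^{1/N}/n$ converge?
\end{problem}

Theorem~\ref{thm.main}(iv) decomposes the translation modules into simple modules. The Cartan matrix requires, in addition, their multiplicities in the projective modules.

\begin{problem}
Describe these multiplicities, and the quiver of $\C F(W)$.
\end{problem}

\end{document}
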